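\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathbb K}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cR}{\mathcal R}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}
\title{Blowup and WKB-methods: The general linear turning point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider linear systems $x'=A(t,p)x$ of any dimension, with coefficients that are meromorphic in the real variable $t$ and in any number of parameters $p$. Nothing is assumed about eigenvalues, so turning points and poles may be arbitrarily degenerate and may coalesce. We prove that finitely many blowup charts always suffice. Near every point of each compactified chart there is an exact fundamental matrix which is a product of elementary factors and an invertible matrix that is $C^M$-smooth up to the boundary. Here $M$ is arbitrary and the charts do not depend on it. For $\epsilon^hx'=A_0(t,\epsilon)x$ with $A_0$ analytic we can take $M=\infty$, and we obtain connection matrices with complete asymptotic expansions across every real turning point.
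\end{abstract}
\maketitle

\section{Introduction}

This paper is concerned with the linear system
\begin{equation}\label{eq:sys}
 \frac{dx}{dt}=A(t,p)x,\qquad x\in\C^n,\quad t\in[0,1],\quad p\in\R^d,
\end{equation}
near points where $A$ becomes unbounded. The basic case is
\begin{equation}\label{eq:eps}
 \epsilon^h\frac{dx}{dt}=A_0(t,\epsilon)x,\qquad 0<\epsilon\ll1,
\end{equation}
with $A_0$ analytic. Away from finitely many values of $t$, the turning points, solutions of \eqref{eq:eps} are locally given by exponentials times asymptotic series in a root of $\epsilon$, see \cite{Tur,Was}. The best known turning point is that of
\begin{equation}\label{eq:simple}
 \epsilon^2x''+\mu(t)x=0,\qquad \mu(0)=0,\quad \mu'(0)>0,
\end{equation}
where a single inner region $t=O(\epsilon^{2/3})$, governed by the Airy equation, joins the two outer regions.

\subsection{Degenerate turning points and Iwano's problems}
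In general one inner region is not enough. For $\epsilon^2x''=(t^3-\epsilon)x$, the scaling $t=\epsilon^{1/3}\tau$ produces another singularly perturbed equation. It has a secondary turning point at $\tau=1$, which requires the further scale $t-\epsilon^{1/3}=O(\epsilon^{4/9})$. In larger systems, different groups of solutions have different turning points and evolve on different time scales. If there are further parameters, such as the energy in an eigenvalue problem, turning points also move and merge with each other and with poles.

In 1963, Iwano \cite{Iwa} divided the analysis of \eqref{eq:eps} into three problems:
\begin{itemize}
\item[(P1)] to decompose the $(t,\epsilon)$-domain into finitely many regions, one for each type of asymptotic behavior;
\item[(P2)] to find complete asymptotic expressions for a basis of solutions in each region;
\item[(P3)] to connect these bases.
\end{itemize}
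Barkatou and Maddah \cite{BM} review these problems. They give an algorithm for the formal part of (P2) and describe (P3) as unresolved in general.

We solve (P1) and (P2) on the real axis for all meromorphic families \eqref{eq:sys}, uniformly in all parameters. The regions that we construct have no gaps between them. For \eqref{eq:eps}, this gives the form of the connection matrices in (P3), to all orders in $\epsilon$.

\subsection{A dynamical systems view of the general problem}
Our starting point is the work of Kristiansen and Szmolyan \cite{KS1}. They treat \eqref{eq:simple} as a slow-fast system and apply the blowup method of \cite{DR,KrS}. In the chart $t=r^2$, $\epsilon=r^3\epsilon_3$, the overlap of the inner and outer regions becomes a neighborhood of the corner $r=\epsilon_3=0$. There they diagonalize the system up to a remainder that vanishes to high order on both axes. This allows them to follow the unstable manifold into the oscillatory regime and to prove its $C^M$-dependence on $\epsilon^{1/3}$ and the energy. In \cite{KS2}, a further blowup handles the merging of two simple turning points at the bottom of a potential well.

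In such applications the blowup is chosen for the equation at hand, and its success is checked afterwards. We prove that for linear analytic problems a successful choice always exists. In each of finitely many charts, the slow flow becomes the linear saddle $\dot r=r$, $\dot s=-s$, and the coefficient matrix becomes diagonal up to an analytic term. We then integrate every system of this form, whatever mixture of hyperbolic, elliptic and bounded directions it has.

\subsection{Other approaches}
Iwano and Sibuya \cite{IS,Iwa} introduced characteristic polygons to find the scales around a given turning point. The classical matching and uniform simplification theorems concern second order equations or systems of special structure, see \cite{Olv,Sib,Was} and the composite expansions of \cite{FS}. Closest to our conclusion is a theorem of Sussman \cite{Sus}. He obtains complete expansions on a blown-up rectangle for scalar second order equations with one transition point of arbitrary order. Unlike the present paper, \cite{KS1,KS2,Sus} do not require analyticity.

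Formal solutions at an irregular singularity depending on parameters are studied, under additional hypotheses, in \cite{BV,Sch}. Sabbah's conjecture on the resolution of turning points was proved by Kedlaya and Mochizuki \cite{Ked1,Moc}. It concerns flat connections, that is, systems with compatible differential equations in all variables, whereas \eqref{eq:sys} has no equation in $p$. For one parameter, a formal counterpart of our finiteness statement is provided by the theory of connections on nonarchimedean curves \cite{Ked2,PP}, applied over $\C((\epsilon))$. That theory does not deal with actual solutions for $\epsilon>0$. Finally, the case $n=1$ amounts to the integration of subanalytic functions with parameters \cite{CLR,CM}. We use the same preparation theorem as these papers.

\subsection{Overview}
Section \ref{sec:charts} introduces the charts. The main results, Theorems \ref{thm:main} and \ref{thm:one}, are stated in Section \ref{sec:main} and proved in Section \ref{sec:proofs}. Section \ref{sec:disc} discusses their scope. One estimate is postponed to Appendix \ref{app:flat}.

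\section{Blowup charts for linear systems}\label{sec:charts}

Throughout, \emph{subanalytic} means globally subanalytic, that is, definable in the o-minimal structure $\R_{\rm an}$, see \cite{DM}. Complex-valued functions are subanalytic if their real and imaginary parts are. The class contains all functions that are analytic on a compact box. It is closed under algebraic operations, division, differentiation, suprema, and definition by cases. A subanalytic function of one variable has a convergent Puiseux expansion at $0^+$.

Our only assumption on \eqref{eq:sys} is that $A$ is subanalytic on a set $\cD\subset[0,1]\times\R^d$. This includes every quotient of an analytic matrix by an analytic function on a compact box. Unbounded $t$-intervals are covered through $t\mapsto1/t$. We call a subanalytic subset of $\cD$ \emph{thin} if its fiber over each $p$ is finite.

\begin{definition}
A \emph{chart} is a set
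\begin{equation}\label{eq:chart}
 \cC=\{(t,p):\ p\in P,\ \ t=\theta(p)+b(p)r^\nu,\ \ \eta(p)<r<1\},
\end{equation}
together with a bounded map $z:P\to(0,\infty)^{d'}$, $d'\ge0$. Here $\nu\in\mathbb N$, all data are subanalytic, $b$ has no zeros, and either $\eta\equiv0$ or $0<\eta<1$. We put $s=\eta(p)/r$ and
\[
 \iota(t,p)=(r,s,z(p))\in\Omega:=[0,\infty)^{2+d'},\qquad \Sigma=\overline{\iota(\cC)}.
\]
\end{definition}

The set $\Sigma$ is the compactified chart. In the time $\log r$, the flow in $t$ becomes the flow of
\begin{equation}\label{eq:D}
 D=\nu(t-\theta)\partial_t=r\partial_r-s\partial_s .
\end{equation}
A \emph{corner} is a point with $r=s=0$, that is, an equilibrium of $D$. A \emph{box} is a bounded, relatively open subset of $\Omega$ that is a product of intervals. Smoothness on $\Omega$ is always meant up to the boundary. \emph{Monomials} are monomials in $(r,s,z)$ with nonnegative integer exponents.

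A function on $\cC$ is \emph{regular} if it equals $\hat f\circ\iota$, where $\hat f$ is complex-valued and real-analytic on a neighborhood of $\Sigma$. It is a \emph{unit} if $\hat f$ has no zeros on $\Sigma$. We fix such an $\hat f$ for each regular function and drop the hat.

\begin{definition}\label{def:res}
The system \eqref{eq:sys} is \emph{resolved} on $\cC$ by the subanalytic map $S:\cC\to GL_n(\C)$ if $x=Sy$ transforms it into
\begin{equation}\label{eq:res}
 Dy=(\Phi+B)y,\qquad\Phi=\diag(\varphi_1,\dots,\varphi_n),
\end{equation}
where $B$ is regular and the following hold.
\begin{itemize}
\item[(R1)] The real and imaginary parts of the entries of $A$, $S$, $S^{-1}$ and $\Phi$ have the form $c(p)r^ku$, with $c$ subanalytic, $k\in\Z$ and $u$ a positive unit.
\item[(R2)] Each difference $\omega_{ij}=\varphi_i-\varphi_j$ is either regular or a unit divided by a monomial $m_{ij}$. Each $\re\omega_{ij}$ is either regular or a real unit divided by a monomial $m'_{ij}$. In the regular cases we put $m_{ij}=1$ and $m'_{ij}=1$, respectively. All these monomials are positive on $\cC$, they are totally ordered by divisibility, and $m'_{ij}$ divides $m_{ij}$.
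\end{itemize}
\end{definition}

The monomials are the small parameters of the problem, one for each time scale. At a point $\xi\in\Sigma$ we write $i\sim j$ if $m_{ij}(\xi)\ne0$. This says that $\omega_{ij}$ is bounded near $\xi$, so it is an equivalence relation. We call $\xi$ \emph{exceptional} if it is a corner and one of the monomials $m_{ij},m'_{ij}$ that vanish at $\xi$ depends on $z$ alone.

\begin{example}\label{ex:airy}
Write \eqref{eq:simple} as a system for $(x,\epsilon x')$, and let $\mu=t\widehat\mu(t)$ with $\widehat\mu>0$ analytic. On the chart $t=r^2$, $\eta=\epsilon^{1/3}$, it is resolved with
\[
 S=\begin{pmatrix}1&1\\ i\sqrt\mu&-i\sqrt\mu\end{pmatrix},\qquad
 \varphi_{1,2}=\pm\frac{2i\sqrt{\widehat\mu(r^2)}}{s^3},\qquad
 B=-\frac{D\mu}{4\mu}\begin{pmatrix}1&-1\\-1&1\end{pmatrix}.
\]
This is the elliptic chart of \cite{KS1}, with $\epsilon_3=s^3=m_{12}$. It has no exceptional points.
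\end{example}

\section{The general turning point: main results}\label{sec:main}

The first theorem allows any number of parameters.

\begin{theorem}\label{thm:main}
Let $A:\cD\to\C^{n\times n}$ be subanalytic.
\begin{enumerate}
\item Up to a thin set, $\cD$ is a disjoint union of finitely many charts on which \eqref{eq:sys} is resolved. The matrices $S$ satisfy
\begin{equation}\label{eq:Sbound}
 |S|\le C,\qquad |S^{-1}|\le C(1+|A|)^{n(n-1)/2}.
\end{equation}
\item Let \eqref{eq:sys} be resolved on $\cC$, and let $\xi\in\Sigma$ and $M\in\mathbb N$. Then there is a box $U\ni\xi$ such that \eqref{eq:sys} has on $\iota^{-1}(U)$ a fundamental matrix
\begin{equation}\label{eq:X}
 X(t,p)=S(t,p)\,G(r,s,z)\,e^{Q(t,p)}\,r^{H}\,r^{\Gamma(\eta,z)},
\end{equation}
with the following properties.
\begin{enumerate}
\item $G:U\to GL_n(\C)$ is of class $C^M$.
\item $Q=\diag(q_1,\dots,q_n)$, where $q_i=q_j$ for $i\sim j$, and $Dq_i=\varphi_i$ for one index $i$ in each class. Moreover $q_i=q_i^0(t,p)+q_i^1(p)\log r$, with $q_i^0$ and $q_i^1$ subanalytic.
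\item $H$ is a constant diagonal integer matrix. The matrix $\Gamma$ is analytic, and $\Gamma_{ij}=0$ unless $i\sim j$. If $\xi$ is not a corner, then $H=\Gamma=0$.
\end{enumerate}
\item If $\xi$ is not exceptional, then item (2) also holds for $M=\infty$, with $\Gamma$ of class $C^\infty$ instead of analytic.
\end{enumerate}
\end{theorem}

Since $\Sigma$ is compact, finitely many of the exact solutions \eqref{eq:X} cover all charts. Taylor's formula for $G$ turns them into asymptotic expansions that are uniform in all parameters and may be differentiated. The charts, their coordinates $(r,s,z)$, and the matrices $S$ and $\Phi$ are fixed before $M$ is chosen.

The second theorem concerns the connection problem for one parameter, and applies in particular to \eqref{eq:eps}. Let $T(t,t';\epsilon)$ be the transition matrix from $t'$ to $t$. Let $\cR$ be the ring of germs at $\delta=0^+$ of the functions
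\[
 \delta^{-k}g(\delta,\delta\log\delta),\qquad k\in\mathbb N_0,\quad g\in C^\infty(\R^2;\C).
\]
Each of them has a complete asymptotic expansion in powers of $\delta$ and $\log\delta$, which may be differentiated term by term.

\begin{theorem}\label{thm:one}
Let $A$ be subanalytic on $[0,1]\times(0,\epsilon_0)$ and bounded in $t$ for each $\epsilon$. Then there are a root $\delta=\epsilon^{1/\nu_0}$ and points $0=t_0<t_1<\dots<t_l=1$, analytic in $\delta$ at $\delta=0$, such that the following hold for $0<\epsilon\ll1$.
\begin{enumerate}
\item On each interval $(t_{k-1},t_k)$, either there is a fundamental matrix \eqref{eq:X} with $M=\infty$, or the interval is a chart with $\eta\equiv0$ on which the equation for $dx/dr$ has coefficients analytic in $r\in[0,1]$ and $\delta$.
\item We have
\begin{equation}\label{eq:Tk}
 T(t_k,t_{k-1};\epsilon)=F_k^+(\delta)\,e^{Q_k(\delta)}\,F_k^-(\delta),\qquad F_k^\pm\in GL_n(\cR),
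\end{equation}
where $Q_k$ is diagonal with entries in $\C[\delta^{-1}]+\C[\delta^{-1}]\log\delta$. In particular, the matrices $F_{k+1}^-F_k^+$, which connect the exponential modes of adjacent intervals, belong to $GL_n(\cR)$.
\item Suppose in addition that $|T(t,t';\epsilon)|\le\epsilon^{-C}$ for all $t,t'$. Then $T(1,0;\epsilon)$ is a finite sum
\[
 \sum_j e^{i\psi_j(\delta)}\delta^{\alpha_j}T_j(\delta),\qquad
 \psi_j\in\R[\delta^{-1}]+\R[\delta^{-1}]\log\delta,\quad\alpha_j\in\R,\quad T_j\in\cR^{n\times n}.
\]
\end{enumerate}
\end{theorem}

Item (3) applies whenever $A$ is skew-Hermitian. It therefore gives an expansion to all orders for the adiabatic evolution of any analytic Hermitian matrix, through eigenvalue crossings of any multiplicity and order, with gaps that may depend on $\epsilon$.

\begin{remark}
Theorem \ref{thm:main} item (3) fails at exceptional points. On the chart $t=r$, $\eta\equiv0$, $z=\epsilon$, consider
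\[
 Dy_1=z^{-1}y_1+(2-r)^{-1}y_2,\qquad Dy_2=0.
\]
At $\xi=0$ the two indices are inequivalent. If $G$ were $C^\infty$, there would be, for each small $z$, a basis of solutions that are powers of $r$ times smooth functions of $r\ge0$. But for $z=1/k$, every solution with $y_2=1$ contains the term $2^{-k-1}r^k\log r$.
\end{remark}

Before giving the details, we describe the approach. We do not construct the blowups one after another. Instead we look for a transformation that makes $A$ diagonal up to an error bounded by the logarithmic derivative of some subanalytic function. By a compactness argument, it suffices to do this in a field of germs, where any two quantities are comparable in size. In that field we use induction on $n$. The induction closes because the condition number of the transformation can be bounded by a power that depends only on $n$. One application of the preparation theorem then produces all charts at once, and in these charts the error is regular.

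The analytic part uses only real variables. The real parts $\re\omega_{ij}$ have been prepared along with everything else, so near $\xi$ each of them is bounded or tends to $\pm\infty$. We separate the time scales, starting from the fastest, by quasi-solutions as in \cite{KS1}. After each separation we remove the remainder exactly.

\section{Proofs of main results}\label{sec:proofs}

We write $'=\partial_t$ and $A^S=S^{-1}AS-S^{-1}S'$, so that $(A^{S_1})^{S_2}=A^{S_1S_2}$.

\subsection{Diagonalization up to a logarithmic derivative}

\begin{proposition}\label{prop:alg}
Outside a thin subset of $\cD$, there are an invertible matrix $S$ satisfying \eqref{eq:Sbound}, a diagonal matrix $\Phi^0$ and a nowhere vanishing function $g$, all subanalytic, such that
\begin{equation}\label{eq:fuchs}
 |A^S-\Phi^0|\le C|g'/g|.
\end{equation}
\end{proposition}

Let $\mathfrak u$ be an ultrafilter of the Boolean algebra of subanalytic subsets of $\cD$, and suppose that it contains no thin set. Let $\K$ be the ring of complex subanalytic functions, where two functions are identified if they agree on a member of $\mathfrak u$. It is a field, because either $\{f=0\}$ or $\{f\neq0\}$ belongs to $\mathfrak u$. It is algebraically closed, because the lexicographically least root of a monic polynomial is a semialgebraic function of the coefficients.

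By o-minimality, a subanalytic function is differentiable in $t$ outside a thin set, and the boundary points of the fibers of a subanalytic set form a thin set. Hence $\partial_t$ induces a derivation of $\K$.

We use the notation of valued differential fields \cite{ADH}. We write $f\preceq g$ if $|f|\le C|g|$ on some member of $\mathfrak u$, for some constant $C$. Any two elements are comparable, and $f\prec g$ means that $g\preceq f$ fails. In these relations a matrix stands for its largest entry. The set $\cO=\{f\preceq1\}$ is a valuation ring. Every $f\in\cO$ has a limit $\lim f\in\C$ along $\mathfrak u$, and this limit vanishes if and only if $f\prec1$. Finally, let
\[
 \cF=\{f\in\K:\ f\preceq g'/g\ \text{ for some }g\in\K\setminus\{0\}\},
\]
and let $\equiv$ denote equality modulo matrices with entries in $\cF$. The following facts are immediate from the definitions.
\begin{itemize}
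\item $\cF$ is an $\cO$-module, and $1\in\cF$ (take $g=1+t$). If $\lambda\notin\cF$, then $f\prec\lambda$ for all $f\in\cF$.
\item For each matrix $Y$ there is an $f\in\cF$ with $Y'\preceq fY$.
\item If $V\in GL_n(\cO)$, or if $V$ is diagonal and invertible, then $A^V\equiv V^{-1}AV$.
\end{itemize}

\begin{lemma}\label{lem:alg}
Put $N_n=n(n-1)/2$. Let $A\in\K^{n\times n}$, $f\in\cF\setminus\{0\}$ and $\Lambda\in\K$ satisfy $A\preceq\Lambda$ and $f\preceq\Lambda$. Then there is an $S\in GL_n(\K)$ with
\[
 S\preceq1,\qquad S^{-1}\preceq(\Lambda/f)^{N_n},
\]
such that $A^S$ is diagonal modulo $\cF$.
\end{lemma}

\begin{proof}
We argue by induction on $n$, combining the classical operations of shearing and splitting \cite{Tur,Was}. If $n=1$ or $\Lambda\in\cF$, we take $S=I$. So let $\Lambda\notin\cF$. After subtracting a scalar matrix, we may assume that $\operatorname{tr}A=0$. Then $\operatorname{tr}A^S=-(\det S)'/\det S\in\cF$ for every $S$.

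\emph{Step 1: finding the fastest scale.} Since $t'=1$, the cyclic vector lemma \cite{Kat} applies: the system is equivalent over $\K$ to a scalar equation $v^{(n)}=a_1v^{(n-1)}+\dots+a_nv$. Let $\lambda$ be a largest element among the roots $a_k^{1/k}$, and let $\lambda=1$ if all $a_k$ vanish. The variables $v^{(k)}/\lambda^k$, $0\le k<n$, give a matrix $S_0\in GL_n(\K)$ with
\[
 A^{S_0}\equiv\lambda W,
\]
where $W\preceq1$ is the companion matrix with coefficients $a_k/\lambda^k$. If $\lambda\notin\cF$, then $\lim W$ has trace zero and is not nilpotent. In this case it has at least two distinct eigenvalues.

\emph{Step 2: bounding the transformation.} We have no control of $S_0$, and we now replace it. Gaussian elimination with complete pivoting gives $S_0=V_1dV_2$, where $V_1,V_2\in GL_n(\cO)$ and $d$ is diagonal with $d_1\succeq\dots\succeq d_n$. Put
\[
 A_1=A^{V_1}\preceq\Lambda,\qquad A_2=A_1^{\,d}\equiv\lambda V_2WV_2^{-1}.
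\]
If $\lambda\notin\cF$, then $A_2\preceq\lambda$ and $f\preceq\lambda$. If $\lambda\in\cF$, we enlarge $\lambda$ within $\cF$ so that the same two relations hold. Let $\rho$ be the larger of $1$ and $\Lambda/\lambda$. Then $\rho\preceq\Lambda/f$ and $\Lambda/\rho\preceq\lambda$.

We say that there is a cut between $i$ and $i+1$ if $d_i/d_{i+1}\succ\rho$. Define a diagonal matrix $\tilde d$ by $\tilde d_1=1$, by $\tilde d_i/\tilde d_{i+1}=\rho$ at the cuts, and by $\tilde d_i/\tilde d_{i+1}=d_i/d_{i+1}$ elsewhere. Then
\begin{equation}\label{eq:dt}
 \tilde d\preceq1,\qquad \tilde d^{-1}\preceq(\Lambda/f)^{n-1}.
\end{equation}
Put $A_3=A_1^{\,\tilde d}$. The cuts divide the indices into blocks, and the diagonal blocks of $A_2$ and $A_3$ agree modulo $\cF$. If $i<j$ are separated by a cut, then $d_j/d_i\prec\tilde d_j/\tilde d_i\preceq1/\rho$. Therefore
\begin{gather*}
 (A_2)_{ij}=(A_1)_{ij}\frac{d_j}{d_i}\prec\lambda,\qquad
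 (A_3)_{ij}=(A_1)_{ij}\frac{\tilde d_j}{\tilde d_i}\preceq\lambda,\\
 (A_3)_{ji}=(A_2)_{ji}\,\frac{d_j/d_i}{\tilde d_j/\tilde d_i}\prec\lambda.
\end{gather*}
In particular $A_3\preceq\lambda$. If $\lambda\in\cF$, then $S=V_1\tilde d$ proves the lemma.

Suppose that $\lambda\notin\cF$. The limits of $A_2/\lambda$ and $A_3/\lambda$ are block triangular, with the same diagonal blocks. Hence $\lim A_3/\lambda$ has the same eigenvalues as $\lim W$. It also follows that $\lambda\preceq\Lambda$. Indeed, otherwise $\rho=1$, so that $A_3\preceq\Lambda\prec\lambda$ and the limit would vanish.

\emph{Step 3: splitting.} The eigenvalues of $A_3/\lambda$ lie in $\cO$. Divide them into two nonempty groups with disjoint sets of limits. The two corresponding factors of the characteristic polynomial have a resultant that is invertible in $\cO$, so the spectral projections have entries in $\cO$. Their images are free $\cO$-modules, since $\cO$ is a valuation ring. Thus $V_3^{-1}A_3V_3$ is block diagonal for some $V_3\in GL_n(\cO)$. The matrix $A_3^{V_3}$ then has the form
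\begin{equation}\label{eq:blk}
 \lambda(\Delta+R),\qquad R\preceq(f_1/\lambda)^k,\qquad f\preceq f_1\in\cF,
\end{equation}
with $k=1$. Here $R$ is block off-diagonal, $\Delta=\diag(\Delta_1,\Delta_2)\preceq1$, and the limits of $\Delta_1$ and $\Delta_2$ have no common eigenvalue.

Suppose that \eqref{eq:blk} has been reached for some $k\ge1$. The operator $Y\mapsto\Delta Y-Y\Delta$ on block off-diagonal matrices is invertible over $\cO$, because its limit is invertible. So $\Delta Y-Y\Delta+R=0$ has a solution $Y\preceq R\prec1$. The matrix $I+Y\in GL_n(\cO)$ transforms \eqref{eq:blk} into
\[
 \lambda\big(\Delta+(I+Y)^{-1}(RY-Y'/\lambda)\big).
\]
Enlarge $f_1\in\cF$ so that $Y'\preceq f_1Y$, and absorb the new diagonal blocks into $\Delta$. This gives \eqref{eq:blk} with $k+1$ in place of $k$.

We stop at $k=N_{n-1}+1$ and apply the induction hypothesis to $\lambda\Delta_1$ and $\lambda\Delta_2$, with $(f_1,\lambda)$ in place of $(f,\Lambda)$. The resulting block diagonal transformation is $\preceq1$ and its inverse is $\preceq(\lambda/f_1)^{N_{n-1}}$. It turns the off-diagonal blocks into matrices that are
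\[
 \preceq\lambda(f_1/\lambda)^{N_{n-1}+1}(\lambda/f_1)^{N_{n-1}}=f_1 .
\]
The system is now diagonal modulo $\cF$. The bounds on $S$ follow from \eqref{eq:dt}, from $\lambda/f_1\preceq\Lambda/f$, and from $N_n=N_{n-1}+n-1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:alg}]
Call a subanalytic subset of $\cD$ good if the proposition holds on it. By Lemma \ref{lem:alg} with $f=1$ and $\Lambda=1+|A|$, every ultrafilter that contains no thin set contains a good set. Thin sets are trivially good, so every ultrafilter contains a good set. If $\cD$ were not a finite union of good sets, the complements of the good sets would generate a proper filter. An ultrafilter extending this filter would contain no good set, a contradiction. Hence $\cD$ has a finite partition into good sets, and we define $S$, $\Phi^0$ and $g$ piecewise.
\end{proof}

\subsection{Construction of the charts}\label{sec:construct}
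We use the preparation theorem of Parusi\'nski \cite{Par} and Lion and Rolin \cite{LR}, in the form given in \cite[Section 2]{CM}.

\begin{lemma}[Preparation theorem]\label{lem:prep}
Let finitely many real subanalytic functions on $\cD$ be given. Up to a thin set, $\cD$ is a finite disjoint union of subanalytic cylinders $\{p\in P,\ \alpha(p)<t<\beta(p)\}$ with the following property. For each cylinder there is a subanalytic function $\theta(p)$, whose graph does not meet the cylinder, such that each of the given functions has the form
\begin{equation}\label{eq:prep}
 c(p)|t-\theta|^{q}\,u\big(c_1(p)|t-\theta|^{q_1},\dots,c_j(p)|t-\theta|^{q_j}\big).
\end{equation}
Here the coefficients are subanalytic, the exponents are rational, the argument of $u$ is bounded, and $u$ is analytic and positive near the closure of the range of this argument.
\end{lemma}

We call \eqref{eq:prep} a \emph{prepared} function, with leading term $c|t-\theta|^q$. Products, quotients and restrictions to subcylinders of prepared functions are prepared. By partitioning $P$, we can arrange that $t-\theta$ has constant sign, and that each coefficient, as well as $\inf_t|t-\theta|$, is identically zero or of constant sign. The cylinder then has the form \eqref{eq:chart}, where we let $\nu$ be a common denominator of all exponents.

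Consider a nonzero term $c(p)r^k$ that is bounded on $\cC$. If $k\ge0$, then letting $r\to1$ shows that $c$ is bounded. If $k<0$, then $\eta>0$, and letting $r\to\eta$ shows that $c\eta^k$ is bounded. We add $|c|$ or $|c|\eta^k$ as a new component $z_j$ of $z$, and the term becomes $\pm z_jr^k$ or $\pm z_js^{-k}$. After enlarging $z$ in this way, the factor $u$ in \eqref{eq:prep} is a unit, and
\begin{equation}\label{eq:bdd}
 \text{a nonzero bounded prepared function is a monomial times a unit.}
\end{equation}
We use this only for finitely many functions. Note also that a prepared function $f=cr^ku$ satisfies $|Df|\le C|f|$.

\begin{proof}[Proof of Theorem \ref{thm:main} item (1)]
Take $S$, $\Phi^0=\diag(\varphi_i^0)$ and $g$ from Proposition \ref{prop:alg}. We prepare the functions $|\varphi_i^0-\varphi_j^0|$, together with the real and imaginary parts of $g$, of $\varphi_i^0-\varphi_j^0$, and of the entries of $A$, $S$, $S^{-1}$, $\Phi^0$ and $A^S-\Phi^0$. On each cylinder we obtain \eqref{eq:res} with
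\[
 \Phi=\nu(t-\theta)\Phi^0,\qquad B=\nu(t-\theta)(A^S-\Phi^0).
\]
We subdivide the cylinders, keeping $\theta$ and $\nu$, so that the leading terms of the functions $1$, $|\omega_{ij}|$ and $|\re\omega_{ij}|$ are pointwise ordered on each of them. We then regard the cylinders as charts. Condition (R1) holds by construction. By \eqref{eq:fuchs}, $|B|\le C|Dg/g|$ is bounded, so $B$ is regular by \eqref{eq:bdd}.

It remains to check (R2). Those $\omega_{ij}$ and $\re\omega_{ij}$ that are bounded are regular, again by \eqref{eq:bdd}. Group the unbounded functions among $|\omega_{ij}|$ and $|\re\omega_{ij}|$ so that two belong to the same group if both their quotients are bounded. These quotients are then units. Let $\rho_1,\rho_2,\dots$ be representatives of the groups in increasing order, and put $\rho_0=1$. By \eqref{eq:bdd}, $\rho_{k-1}/\rho_k$ is a monomial $\mu_k$ times a unit. So every function in the $k$th group is a unit divided by $\mu_1\cdots\mu_k$. Finally, $\omega_{ij}/|\omega_{ij}|$ is a unit by \eqref{eq:bdd}, the function $\re\omega_{ij}$ has constant sign, and $|\re\omega_{ij}|\le|\omega_{ij}|$. This gives (R2).
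\end{proof}

\subsection{Removal of small remainders}
From now on we fix a resolved chart and a point $\xi\in\Sigma$. Germs are germs at $\xi$ of functions on $\Omega$. We solve equations for germs with $r,s,z$ as independent variables, and then restrict the solutions to the chart. The following lemma, proved in Appendix \ref{app:flat}, contains the only estimates that we need.

\begin{lemma}\label{lem:flat}
Let $U'$ and $U$ be boxes with $\overline{U'}\subset U$. Let $w$ be a monomial with $Dw=\kappa w$, $\kappa\ge1$, and put $U_+=U\cap\{w>0\}$. Consider a finite system
\begin{equation}\label{eq:flat}
 Dy_\alpha=\omega_\alpha y_\alpha+(Ly)_\alpha+f_\alpha,\qquad\alpha\in I_-\sqcup I_+,
\end{equation}
where $w\omega_\alpha$, $L$ and $f$ are smooth on $\overline U$. Let the integer $\ell\ge1$ bound the operator norm of $L$ with respect to the maximum norm. Suppose that on $U_+$
\[
 \re\omega_\alpha\le0\quad(\alpha\in I_-),\qquad \gamma:=\min_{\alpha\in I_+}\re\omega_\alpha\ge8\ell,
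\]
with $\gamma=\infty$ if $I_+$ is empty. Let $M\ge1$, $N\ge3M+4\ell$ and $K=2(\kappa N+M)$, and assume:
\begin{itemize}
\item[(a)] $f/w^N$ is smooth on $\overline U$;
\item[(b)] the time that an orbit of $D$ spends in $U_+\cap\{\gamma<K\}$ is bounded, uniformly over all orbits.
\end{itemize}
Then \eqref{eq:flat} has a solution on $U'\cap\{w>0\}$ whose extension by zero is $C^M$ on $U'$. If \textnormal{(a)} and \textnormal{(b)} hold for all $N$ and $K$, there is such a solution of class $C^\infty$.
\end{lemma}

For $J\subset\{1,\dots,n\}$, let $\Phi_J=\diag(\varphi_i)_{i\in J}$. We call a germ \emph{$w$-flat} if, on one fixed neighborhood of $\xi$, it is a smooth multiple of every power of $w$.

\begin{lemma}\label{lem:remove}
Let $w$ be a monomial with $w(\xi)=0$ and $Dw=\kappa w$, $\kappa\ne0$. Suppose that $w$ is divisible by those $m_{ij}$, $i,j\in J$, that vanish at $\xi$. Let $B$ and $R$ be smooth matrix germs.
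\begin{enumerate}
\item For each $M\in\mathbb N$ there is an $N$, which depends on $B$ only through $B(\xi)$ and not on $R$, with the following property. If $w^N$ divides $R$, then a $C^M$ germ $G$ with $G(\xi)=I$ transforms $Dy=(\Phi_J+B+R)y$ into $Dy=(\Phi_J+B)y$, on the chart near $\xi$.
\item If $\xi$ is not exceptional and $R$ is $w$-flat, there is such a germ $G$ of class $C^\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
On the chart, $w$ is either positive or identically zero. In the second case $R$ vanishes there, and we take $G=I$. Interchanging $r$ and $s$ reverses $D$, so we may assume that $\kappa\ge1$. For $G=I+Y$ we have to solve
\[
 DY_{ij}=\omega_{ij}Y_{ij}+\big((B+R)Y-YB\big)_{ij}+R_{ij}.
\]
We write this as \eqref{eq:flat} with $\alpha=(i,j)$, extending $\im\omega_{ij}$ and $\re\omega_{ij}$ to a box by their expressions in (R2). If $m'_{ij}(\xi)\neq0$, then $\re\omega_{ij}$ is analytic at $\xi$. We include it in $L$ and put $\alpha$ in $I_-$. Otherwise $\re\omega_{ij}$ tends to $-\infty$ or $+\infty$ at $\xi$, and we put $\alpha$ in $I_-$ or $I_+$ accordingly. In all cases $w\omega_\alpha$ is analytic at $\xi$.

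Since $R(\xi)=0$, the operator $L(\xi)$ is determined by $B(\xi)$. Choose $\ell>\|L(\xi)\|$ and $N=3M+4\ell$. On a small box we have $\|L\|\le\ell$ and $\gamma\ge K\ge8\ell$. So Lemma \ref{lem:flat} gives item (1).

For item (2), we fix a small box on which $\|L\|\le\ell$ and $\gamma\ge8\ell$, and check (b) for every $K$. For each $c>0$, orbits spend a uniformly bounded time in the part of the box where $\max(r,s)\ge c$. If $\xi$ is not a corner, this part is the whole box for some $c>0$. If $\xi$ is a corner, every $m'_{ij}$ with $(i,j)\in I_+$ contains $r$ or $s$. Then $\gamma<K$ implies $\max(r,s)\ge c$ for some $c=c(K)>0$.
\end{proof}

\subsection{Separation of time scales}
In the next two lemmas we treat two cases together. In the \emph{finite case}, $M\in\mathbb N$ and ``admissible'' means analytic. In the \emph{infinite case}, $M=\infty$, the point $\xi$ is not exceptional, and ``admissible'' means smooth.

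\begin{lemma}\label{lem:split}
Let $J$ be a union of at least two equivalence classes, and let $B$ be an admissible germ. Then $J=J_1\sqcup J_2$, where $J_1$ and $J_2$ are nonempty unions of classes, and an invertible $C^M$ germ transforms $\Phi_J+B$ into $\Phi_J+\widetilde B$, where $\widetilde B$ is admissible and block diagonal.
\end{lemma}

\begin{proof}
Let $m$ be the monomial among the $m_{ij}$, $i,j\in J$, that is divisible by all the others. Then $m(\xi)=0$. The functions $a_{ij}=m\omega_{ij}$ are regular, and $a_{i_0j_0}(\xi)\ne0$ for some pair. The identity $a_{ij}=a_{ij_0}-a_{jj_0}$ holds on the chart, and therefore at $\xi$. Put $J_1=\{i\in J:a_{ij_0}(\xi)=0\}$ and $J_2=J\setminus J_1$. For $i$ and $j$ in different parts we have $a_{ij}(\xi)\ne0$, and hence $i\not\sim j$. In particular, the operator $(\mathcal LY)_{ij}=a_{ij}Y_{ij}$ on block off-diagonal matrices is invertible near $\xi$.

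Split $B=B_d+B_o$ into its block diagonal and block off-diagonal parts. For block off-diagonal $Y$ with $Y(\xi)=0$, the matrix $I+Y$ transforms $\Phi_J+B$ into
\begin{equation}\label{eq:new}
 \Phi_J+\widetilde B+R,\qquad \widetilde B=B_d+B_oY,\qquad R=m^{-1}(I+Y)^{-1}E(Y),
\end{equation}
where
\[
 E(Y)=\mathcal LY+m\big(B_o+B_dY-YB_d-YB_oY-DY\big).
\]
The matrix $\widetilde B$ is block diagonal, and $\widetilde B(\xi)=B_d(\xi)$ does not depend on $Y$. So the number $N$ in Lemma \ref{lem:remove} can be fixed before $Y$ is chosen.

Let $\mathfrak a$ be an ideal generated by monomials in the ring of admissible germs. Since $D$ preserves $m^k\mathfrak a$, we have for $k\ge1$
\begin{equation}\label{eq:iter}
 E(Y)\in m^k\mathfrak a\quad\Longrightarrow\quad E\big(Y-\mathcal L^{-1}E(Y)\big)\in m^{k+1}\mathfrak a .
\end{equation}

\emph{Case 1: $r$ divides $m$, or $r(\xi)>0$.} Put $w=mr^j$, with $j$ so large that $Dw=\kappa w$ with $\kappa\ge1$. As an analytic germ, $w$ divides a power of $m$. We iterate \eqref{eq:iter} with $\mathfrak a=(1)$, starting from $Y=0$. After finitely many steps, $w^N$ divides $R$. In the finite case, Lemma \ref{lem:remove} item (1) now removes $R$.

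In the infinite case, the iteration produces a formal series $\sum_{k\ge1}m^kY_k$, with all $Y_k$ smooth on one neighborhood of $\xi$. By Borel's lemma there is a smooth function of $(r,s,z,\zeta)$ with Taylor series $\sum\zeta^kY_k$ at $\zeta=0$. We obtain $Y$ by putting $\zeta=m$. Then $R$ is $w$-flat, and Lemma \ref{lem:remove} item (2) applies.

\emph{Case 2: $s$ divides $m$, or $s(\xi)>0$.} This is the same, with $w=ms^j$.

\emph{Case 3: $\xi$ is a corner and $m$ depends on $z$ alone.} Then $\xi$ is exceptional, so we are in the finite case. Let $\mathfrak a=(r^N,s^N)$ and $Y=mZ$, where $Z$ is a polynomial of degree less than $N$ in each of $r$ and $s$. The condition $E(Y)\in m\mathfrak a$ reads
\[
 \mathcal LZ+B_o+m\big(B_dZ-ZB_d-mZB_oZ-DZ\big)=0\quad\text{modulo }\mathfrak a .
\]
This is a finite system of equations for the coefficients of $Z$, analytic in $z$. At $z=z(\xi)$ we have $m=0$, and the system is linear and invertible. The implicit function theorem gives a solution that is analytic in $z$. After $N$ steps of \eqref{eq:iter}, we have $R=(mr)^NR_1+(ms)^NR_2$ with analytic $R_1$ and $R_2$. We remove the first term by Lemma \ref{lem:remove} with $w=mr$, regarding the second term as a part of $\widetilde B$. Then we remove the second term with $w=ms$.
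\end{proof}

Although the transformation has only finite smoothness in the finite case, the new coefficients are again analytic. The lemma can therefore be iterated without loss of derivatives.

\subsection{Analysis of a single block}
Let $J$ be a single class, and let $\varphi$ be one of the $\varphi_i$, $i\in J$. Then $\Phi_J-\varphi I$ is analytic at $\xi$, and we absorb it into $B$. The scalar $\varphi$ is removed by the factor $e^q$, where $Dq=\varphi$. What remains is described by the next lemma.

\begin{lemma}\label{lem:block}
Let $B$ be an admissible germ. On the chart near $\xi$, the system $Dy=By$ has a fundamental matrix $Gr^Hr^{\Gamma(rs,z)}$. Here $G$ is an invertible $C^M$ germ, $H$ is a constant diagonal integer matrix, and $\Gamma$ is admissible. If $\xi$ is not a corner, then $H=\Gamma=0$.
\end{lemma}

\begin{proof}
If $r(\xi)>0$, then $(r,rs,z)$ are local coordinates, in which $D=r\partial_r$. We let $G$ be the solution that equals $I$ at $r=r(\xi)$. The case $s(\xi)>0$ is symmetric.

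At a corner we use the Poincar\'e--Dulac procedure. Let $\lambda_1,\lambda_2,\dots$ be the distinct eigenvalues of $B(\xi)$. After an admissible conjugation depending on $z$, we have $B(0,0,z)=\diag(B_1(z),B_2(z),\dots)$, where $B_i$ has the single eigenvalue $\lambda_i$ at $\xi$.

A transformation $I+Y(z)r^as^b$ leaves the terms of degree less than $a+b$ unchanged, as well as the other terms of degree $a+b$. It changes the block $(i,j)$ of the coefficient of $r^as^b$ by
\[
 B_iY_{ij}-Y_{ij}B_j-(a-b)Y_{ij}.
\]
These operators are invertible whenever $a-b\neq\lambda_i-\lambda_j$. This holds on one neighborhood of $z(\xi)$ for all such $(a,b)$, since it is automatic for large $|a-b|$. So we can remove all terms with $a-b\ne\lambda_i-\lambda_j$, degree by degree.

In the finite case we stop at degree $2N$. In the infinite case we sum the formal transformation, and the remaining series in $rs$, by Borel's lemma. The result is $B_*+R$. The block $(i,j)$ of $B_*$ vanishes unless $k=\lambda_i-\lambda_j$ is an integer. In that case it is $r^k$ (if $k\ge0$) or $s^{-k}$ (if $k<0$) times an admissible function of $(rs,z)$.

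In the finite case, $R=r^NR_1+s^NR_2$, and $B_*(\xi)$ does not depend on $N$. In the infinite case, $R$ is flat on $r=s=0$. Let $\chi$ be a smooth function that equals $0$ on $[0,1]$ and $1$ on $[2,\infty)$. Then $\chi(r/s)R$ is $r$-flat and $(1-\chi(r/s))R$ is $s$-flat. In both cases, two applications of Lemma \ref{lem:remove}, with $w=r$ and $w=s$, remove $R$.

Finally, let $H$ equal $\lfloor\re\lambda_i\rfloor$ on the $i$th block. Since $s^{-k}=r^k(rs)^{-k}$, we have $B_*=r^H\Gamma_*(rs,z)r^{-H}$ with $\Gamma_*$ admissible. As $rs$ and $z$ are constant along orbits, $r^Hr^{\Gamma_*-H}$ is a fundamental matrix of $Dy=B_*y$.
\end{proof}

\subsection{Completing the proof of Theorem \ref{thm:main}}
Item (1) was proved in Section \ref{sec:construct}. For items (2) and (3), we apply Lemma \ref{lem:split} to \eqref{eq:res} until each block is a single class, and then apply Lemma \ref{lem:block} to each block. This gives \eqref{eq:X}, where $G$ is the product of all transformations.

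It remains to find the form of $Q$. By (R1), it suffices to solve $Dq=r^ku$ for $k\in\Z$ and an analytic germ $u$. If $r(\xi)>0$, there is an analytic solution. If $s(\xi)>0$, we write $r^k=\eta^ks^{-k}$ and obtain $\eta^k$ times an analytic germ. At a corner, we expand $u=\sum u_{ab}(z)r^as^b$ and take
\[
 q=r^k\sum_{b\neq a+k}\frac{u_{ab}(z)}{a+k-b}\,r^as^b+\log r\sum_{b=a+k}u_{ab}(z)\,\eta^b .
\]
Both series converge near $\xi$, so their sums are subanalytic on a small box. \qed

\subsection{Completing the proof of Theorem \ref{thm:one}}
We apply Theorem \ref{thm:main} item (1) and decrease $\epsilon_0$ whenever necessary. Then all charts have the base $(0,\epsilon_0)$, and the closures of their fibers cover $[0,1]$ in a fixed order. We choose $\delta$ so that the finitely many subanalytic functions of $\epsilon$ that occur below are meromorphic in $\delta$ at $0$.

\emph{Charts with $\eta\equiv0$.} Let $\Lambda(\epsilon)=2+\sup_t|A|$, and cut the chart at $r=r_0$, where $r_0^{-\nu}=\Lambda(1+|b|)$. The outer part is a resolved chart with $\eta=r_0>0$. The inner part is a chart with the coordinate $\tilde r=r/r_0$, on which
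\[
 \frac{dx}{d\tilde r}=\nu b\,r_0^\nu\,\tilde r^{\nu-1}Ax .
\]
The coefficients are bounded and prepared. By \eqref{eq:bdd}, they are analytic in $\tilde r\in[0,1]$ and $\delta$. So the transition matrix across the inner part and its inverse are analytic in $\delta$, and \eqref{eq:Tk} holds with $Q_k=0$.

\emph{Charts with $\eta>0$.} If $\eta$ has a positive limit as $\epsilon\to0$, there are no corners. If $\eta\to0$, we replace $r$, $s$ and $\eta$ by their $j$th roots, which multiplies $\nu$, $D$, $\Phi$ and $B$ by $j$. For suitable $j$, each component of $z$ is a power of $\eta$ times a positive analytic function of $\eta$. Substituting $\eta=rs$ then eliminates $z$ and preserves (R1) and (R2). In both cases there are no exceptional points.

As $\epsilon\to0$, the fibers converge in $\Omega$ to a compact arc, which may be a point. If $\eta\to0$, this arc consists of the unit segments of the two axes. We cover it by finitely many boxes from Theorem \ref{thm:main} item (3). We then cut the fibers at finitely many constant values of $r$ or $s$, so that each closed piece lies in one box for small $\epsilon$. This proves item (1).

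\emph{The transition matrices.} Consider such a piece $[t_{k-1},t_k]$, and let $r_{k-1}$ and $r_k$ be the values of $r$ at its ends. By (R1) and $\eta>0$, the matrices $S^{\pm1}$ extend continuously to the ends. The transition matrix is
\[
 (SG)|_{t_k}\;r_k^H\;e^{Q(t_k)-Q(t_{k-1})}\,(r_k/r_{k-1})^{\Gamma}\;r_{k-1}^{-H}\;(SG)^{-1}|_{t_{k-1}} .
\]
The values of $S$, $G$ and $r^H$ belong to $GL_n(\cR)$. Each $r_k$ is a power of $\delta$ times a positive analytic function. Hence the entries of $Q(t_k)-Q(t_{k-1})$ have the form $f_0+f_1\log\delta$, with $f_0$ and $f_1$ meromorphic. We put the terms of $f_0$ and $f_1$ of nonpositive degree into $Q_k$. The rest is analytic in $(\delta,\delta\log\delta)$, and its exponential is invertible in $\cR$.

Up to a smooth invertible factor, $(r_k/r_{k-1})^\Gamma$ equals $\delta^{a\Gamma}$ for some $a\in\Z$, and $\Gamma$ is smooth in $\delta$. A smooth conjugation within each class brings $a\Gamma$ into the form $\Gamma_0+\Gamma_1(\delta)$. Here $\Gamma_0$ is constant and diagonal, it commutes with $\Gamma_1$, and $\Gamma_1(0)$ is nilpotent. The conjugation commutes with $Q$, so we can add $\Gamma_0\log\delta$ to $Q_k$. Since $\Gamma_1^n=\delta\Gamma_2$ with $\Gamma_2$ smooth,
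\[
 \delta^{\Gamma_1}=\sum_{i=0}^{n-1}(\Gamma_1\log\delta)^i\sum_{j\ge0}\frac{(\Gamma_2\,\delta\log^n\delta)^j}{(nj+i)!}.
\]
After $\delta$ is replaced by $\delta^{1/n}$, this matrix and its inverse $\delta^{-\Gamma_1}$ have entries in $\cR$. This proves item (2).

Under the assumption of item (3), formula \eqref{eq:Tk} shows that $e^{\pm Q_k}$ grow at most like powers of $1/\delta$. So the real parts of the entries of $Q_k$ have the form $c+\alpha\log\delta$, with constants $c$ and $\alpha$. Item (3) follows by multiplying the matrices \eqref{eq:Tk}. \qed

\section{Discussion and future work}\label{sec:disc}

Theorem \ref{thm:main} shows that finitely many scales, and the elementary functions in \eqref{eq:X}, describe every real turning point of an analytic linear system. It applies, for instance, to the Schr\"odinger and Orr--Sommerfeld equations on compact intervals, with arbitrary analytic potentials and profiles. The spectral parameter, and any finite number of parameters in the coefficients, may be included in $p$.

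We mention three limitations. First, the theorems give the form of the connection matrices, but not closed formulas for their coefficients. These depend on the solutions of the equations on the boundary faces of the charts, which generalize the Airy equation and are usually not explicitly solvable. Second, the expansions do not detect terms beyond all orders. If an entry of a connection matrix is flat, Theorem \ref{thm:one} does not determine its size, although it may multiply a large exponential. Third, the charts come from a compactness argument, and we obtain no bound on their number. It would be useful to have such a bound for rational coefficients, in terms of $n$ and the degree.

Smoothness alone cannot replace our assumption on $A$, because a smooth $\mu$ may change sign infinitely often. The results of \cite{KS1,Sus} suggest that a condition of finite order contact should suffice. The analytic part of our proof already allows $B$ to be merely smooth.

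\appendix
\section{Proof of Lemma \ref{lem:flat}}\label{app:flat}

We combine Levinson's choice of the direction of integration \cite{Lev} with the weighted estimates used for smooth normal forms of saddles \cite{Ste,IY}. In this appendix, $x=(r,s,z)$ denotes a point of $\Omega$, and $x_\sigma=(re^\sigma,se^{-\sigma},z)$ is its orbit. Then $w(x_\sigma)=e^{\kappa\sigma}w(x)$, and each orbit meets $U$ in an interval. If $I_+$ is empty, we replace $\gamma$ by the constant $K\ge8\ell$.

Let $\chi:\Omega\to[0,1]$ be smooth, equal to $1$ on $U'$, and with compact support in $U$. For a vector function $g$ on $U_+$ that vanishes outside $\operatorname{supp}\chi$, define
\begin{equation}\label{eq:P}
 (\mathcal Pg)_\alpha(x)=\int_{\mp\infty}^0k_\alpha(x,\sigma)g_\alpha(x_\sigma)\,d\sigma,\qquad
 k_\alpha(x,\sigma)=\exp\int_\sigma^0\omega_\alpha(x_\tau)\,d\tau .
\end{equation}
The lower limit is $-\infty$ for $\alpha\in I_-$ and $+\infty$ for $\alpha\in I_+$. The integrand is taken to be zero when $x_\sigma\notin U$, which does not affect its smoothness. For the functions $g$ considered below, the integrals converge and $D(\mathcal Pg)_\alpha=\omega_\alpha(\mathcal Pg)_\alpha+g_\alpha$. It therefore suffices to solve
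\begin{equation}\label{eq:fix}
 y=\mathcal P(\chi Ly)+\mathcal P(\chi f).
\end{equation}

\emph{Norms.} For a multi-index $\beta=(\beta_r,\beta_s,\beta_z)$ with $|\beta|\le M$, put
\[
 \lambda_\beta=\kappa(N-2|\beta|)+\beta_r-\beta_s,\qquad\text{so that}\qquad 4\ell\le\lambda_\beta\le K/2 .
\]
Let $h_\beta(x)$ be the integral of $\max\{\lambda_\beta-\gamma(x_\tau)/2,0\}$ over those $\tau<0$ for which $x_\tau\in U$. The integrand is at most $\lambda_\beta$ and vanishes where $\gamma\ge K$. So $h_\beta$ is bounded, by (b). Moreover,
\begin{equation}\label{eq:h}
 \lambda_\beta\sigma-h_\beta(x_\sigma)+h_\beta(x)=\int_0^\sigma\min\{\lambda_\beta,\gamma(x_\tau)/2\}\,d\tau .
\end{equation}
Let $\mathcal X$ be the Banach space of $C^M$ vector functions on $U_+$ for which all the quantities
\[
 \|g\|_\beta=\sup_{U_+}\,e^{h_\beta}\,w^{-(N-2|\beta|)}\,|\partial^\beta g|,\qquad|\beta|\le M,
\]
are finite. By (a), $\chi f\in\mathcal X$. Since $w$ and the $h_\beta$ are bounded, Leibniz' rule gives
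\begin{equation}\label{eq:Lb}
 \|\chi Ly\|_\beta\le\ell\|y\|_\beta+C\sum_{|\beta'|<|\beta|}\|y\|_{\beta'}.
\end{equation}
We claim that
\begin{equation}\label{eq:Pb}
 \|\mathcal Pg\|_\beta\le\frac1{4\ell}\|g\|_\beta+C\sum_{|\beta'|<|\beta|}\|g\|_{\beta'}.
\end{equation}
To see this, we differentiate \eqref{eq:P} under the integral sign. The bounds below also justify doing so.

\emph{The term with all derivatives on $g$.} We have
\[
 \partial_x^\beta[g(x_\sigma)]=e^{(\beta_r-\beta_s)\sigma}(\partial^\beta g)(x_\sigma).
\]
After multiplication by the weight at $x$, the integrand is therefore bounded by $\|g\|_\beta|k_\alpha|$ times the exponential of \eqref{eq:h}. For $\alpha\in I_-$ we have $\sigma<0$ and $|k_\alpha|\le1$, and \eqref{eq:h} is at most $-4\ell|\sigma|$. For $\alpha\in I_+$ we have $\sigma>0$ and $|k_\alpha|\le\exp(-\int_0^\sigma\gamma)$, and \eqref{eq:h} is at most $\int_0^\sigma\gamma/2$. In both cases the integrand is at most $\|g\|_\beta e^{-4\ell|\sigma|}$. This gives the first term in \eqref{eq:Pb}.

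\emph{The other terms.} Suppose that $\partial^{\beta'}$ falls on $g$, and that $j=|\beta|-|\beta'|\ge1$ derivatives fall on $k_\alpha$. A derivative of $\omega_\alpha$ of order $i\ge1$ is $O(w^{-1-i})$, and hence $O(w^{-2i})$. Since $w$ is monotone along orbits, the integrand is bounded by
\[
 C\|g\|_{\beta'}\,|k_\alpha|\,(1+|\sigma|)^Me^{M|\sigma|}\,\min\{w(x),w(x_\sigma)\}^{-2j}\,w(x_\sigma)^{N-2|\beta'|}.
\]
For $\alpha\in I_-$, this is at most
\[
 C\|g\|_{\beta'}\,(1+|\sigma|)^Me^{-(N-3M)|\sigma|}\,w(x)^{N-2|\beta|}.
\]
For $\alpha\in I_+$, assumption (b) gives $|k_\alpha|\le Ce^{-K\sigma}$, and we obtain the bound
\[
 C\|g\|_{\beta'}\,(1+\sigma)^Me^{(M+\kappa N-K)\sigma}\,w(x)^{N-2|\beta|}.
\]
Both expressions are integrable in $\sigma$. This proves \eqref{eq:Pb}.

\emph{Conclusion.} Equip $\mathcal X$ with the norm $\sum_\beta\vartheta^{|\beta|}\|\cdot\|_\beta$. By \eqref{eq:Lb} and \eqref{eq:Pb}, the operator $y\mapsto\mathcal P(\chi Ly)$ has norm at most $1/2$ if $\vartheta>0$ is small. So \eqref{eq:fix} has the solution
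\[
 y=\sum_{j\ge0}(\mathcal P\chi L)^j\,\mathcal P(\chi f)\in\mathcal X .
\]
All derivatives of $y$ of order at most $M$ are $O(w^{N-2M})$. The set $\{w=0\}$ is a union of faces of $\Omega$, so the extension of $y$ by zero is $C^M$. Finally, the terms of the series do not depend on $M$, $N$ or $K$. If (a) and (b) hold for all $N$ and $K$, the same solution is therefore $C^M$ for every $M$. \qed

\end{document}
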